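\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\id}{\operatorname{id}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\z}{\mathfrak{z}}
\renewcommand{\l}{\mathfrak{l}}
\renewcommand{\u}{\mathfrak{u}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Quantization of polarized dynamical $r$-matrices]
{A short proof of the quantization of polarized Poisson-Lie
dynamical $r$-matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}


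\begin{abstract}
Enriquez, Etingof and Marshall quantized the Poisson-Lie dynamical
$r$-matrix of a nondegenerate polarized Lie bialgebra, and deduced
quantizations of Poisson homogeneous spaces $G/L$. We give a short proof
of both results. The Shapovalov matrix is inverted by a geometric series.
The resulting twist carries one left ideal into another, and this gives
its invariance and the dynamical twist equation at the same time. The
passage to $G/L$ needs neither a determinant formula nor a composition
formula.
\end{abstract}

\maketitle

\section*{Introduction}

A nondegenerate polarized Lie bialgebra $\g=\l\oplus\u_+\oplus\u_-$
determines a Poisson-Lie (PL) dynamical $r$-matrix $\sigma_\l^\g$. The main
result of \cite{EEM} (Theorems 3.12 and 3.15 there) is that $\sigma_\l^\g$
is quantized by a dynamical twist, built from the inverse of the Shapovalov
pairing. Its main application (Theorem 5.6 there) is the equivariant
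quantization of Poisson homogeneous spaces $G/L$, where $G$ is semisimple
and $L$ is a Levi subgroup. We give a short proof of these results, under
the same hypotheses. Apart from the existence of the quantum groups
involved, the only substantial input is the quantum duality principle,
which is already needed to define the base algebra of the twist. No result
of \cite{EEM} is used.

Section \ref{sect:1} contains the definitions and some standard facts.

In Section \ref{sect:2}, we quantize $\sigma_\l^\g$ (Theorem
\ref{thm:main}). The diagonal blocks of the Shapovalov matrix are computed
by the Leibniz rule, and its inverse is then a geometric series. The
resulting element $J$ satisfies $I_2J\subset I_1$ for two explicit left
ideals. Applying coproducts to this inclusion, we find that the two sides of
the twist equation solve the same nondegenerate linear system. Invariance
comes out of the same computation. The argument takes place in an algebra
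$K$, intermediate between the quantized enveloping algebra and its formal
series subalgebra, so $\hbar$ never has to be inverted.

In Section \ref{sect:3}, we quantize $G/L$ (Theorem \ref{thm:GL}). The
issue is to evaluate the twist at a point far from the origin. In
\cite{EEM}, this is done using localized Harish-Chandra maps, a quantum
composition formula and the determinant formula of \cite{DCK}. Here it is
enough to sum the same geometric series over a ring of Laurent polynomials,
localized at one element.

The construction of twists from the Shapovalov pairing originates in the
fusion construction of \cite{EV}, and was developed in
\cite{DM,AL,EE,EEM}. The triangular shape of the Shapovalov matrix is used
in \cite{AL,EE}, and iterated brackets appear in \cite{EEM}, Lemma 3.14. Our
inclusion $I_2J\subset I_1$ is a universal form of the fact that $J$
produces singular vectors, and deducing a twist equation from the uniqueness
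of such vectors is an idea of \cite{EV} (see also \cite{AL}, Section 4). The
closest later treatments are \cite{M1}, by parabolic Verma modules, and
\cite{KS}, by Hamiltonian reduction. For star-products on $G/L$, see also
\cite{KST,M2}. These four papers construct twists for reductive Lie algebras
and their quantum groups. Our contribution is the simplification of the
proof for an arbitrary polarized Lie bialgebra, and of the passage to $G/L$.

\section{Polarized Lie bialgebras: general facts} \label{sect:1}

We define $\sigma_\l^\g$ and the algebras in which its quantization lives.
We work over $\CC$; in Sections \ref{sect:1} and \ref{sect:2}, any field of
characteristic zero will do. Tensor products of $\CC[[\hbar]]$-modules are
$\hbar$-adically completed.

\subsection{The $r$-matrix $\sigma_\l^\g$}

Let $(\g,\delta)$ be a finite dimensional Lie bialgebra, with a
decomposition $\g=\l\oplus\u_+\oplus\u_-$. Set $\p_\pm=\l\oplus\u_\pm$ and
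$\u=\u_+\oplus\u_-$. We assume that $\g$ is \emph{polarized}: $\l$ is a Lie
subbialgebra, $[\p_\pm,\u_\pm]\subset\u_\pm$ and
$\delta(\u_\pm)\subset\p_\pm\wedge\u_\pm$. Thus the inclusions
$\l\subset\p_\pm\subset\g$ and the projections $\p_\pm\to\l$ are Lie
bialgebra morphisms. We identify $\l^*$ with the subalgebra
$\u^\perp\subset\g^*$, and write $L^*\subset G^*$ for the formal groups. We
also assume that $\g$ is \emph{nondegenerate}: the form $\lambda([u,v])$ on
$\u$ is nondegenerate for generic $\lambda\in\l^*$. In particular, $\u_+$
and $\u_-$ have the same dimension $d$.

Let $\omega_x\in\wedge^2(\g^*)$ be the Poisson bivector of $G^*$ at $x$,
translated to the identity on the right. It is a group cocycle,
$\omega_{xy}=\omega_x+\Ad(x)\omega_y$, with derivative
$\lambda\mapsto\lambda([-,-])$. Hence
\begin{equation} \label{omega}
\omega_{e^\lambda}(u,v)=\int_0^1\lambda([e^{sT}u,e^{sT}v])\,ds,
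\qquad T=(\lambda\otimes\id)\circ\delta .
\end{equation}
The expression
$\langle(\Ad(x^{-1})u)_\g,(\Ad(x^{-1})v)_{\g^*}\rangle$ in the double of
$\g$, which is used in \cite{EEM}, is a cocycle with the same derivative, so
it equals $\omega_x(u,v)$ (cf.\ \cite{LW}).

If $\lambda\in\l^*$, then $T$ preserves $\u_\pm$, so these spaces are
isotropic for $\omega_{e^\lambda}$. Choose bases $(\bar e_i)$ of $\u_+$ and
$(\bar f_j)$ of $\u_-$, and define $\omega_{ij}\in\CC[[L^*]]$ by
$\omega_{ij}(x)=\omega_x(\bar e_i,\bar f_j)$. The linear part of
$\omega_{ij}$ is $\lambda([\bar e_i,\bar f_j])$, so $P:=\det(\omega_{ij})$ is
nonzero. The $r$-matrix is the inverse of the restriction of $\omega$ to
$\u$:
$$
\sigma_\l^\g=\wt\sigma-\wt\sigma^{2,1},\qquad
\wt\sigma=\sum_{i,j}\bar e_i\otimes\bar f_j\otimes(\omega^{-1})_{ji}
\in\u_+\otimes\u_-\otimes\CC[[L^*]][1/P].
$$

\subsection{The quantum duality principle}

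Let $U$ be a quantized universal enveloping (QUE) algebra quantizing $\g$,
and set
$$
U'=\{x\in U\mid(\id-\eps)^{\otimes n}\Delta^{(n)}(x)\in\hbar^nU^{\otimes n}
\text{ for all }n\}.
$$
We use the following statement (\cite{Dr}, Section 7; \cite{G}, Theorem
1.6). The algebra $U'$ is a quantized formal series Hopf algebra, functorial
in $U$, and $U'/\hbar U'=\CC[[G^*]]$ as Poisson Hopf algebras. In
coordinates, this reads as follows. Call $x\in\operatorname{Ker}\eps$
\emph{admissible} if $\hbar x\in U'$. Every $\bar x\in\g$ has an admissible
lift $x$, and $\hbar x$ reduces to a function on $G^*$ with differential
$\bar x$ at the identity. If the $x_i$ are admissible lifts of a basis, then
$U'$ consists of all series in the ordered monomials in the $\hbar x_i$, with
coefficients in $\CC[[\hbar]]$. The coproduct of such a series is a series in
tensor products of two such monomials.

Consequently, $\Delta$ maps $U'$ into both $U'\otimes U$ and $U\otimes U'$,
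and $\Delta(a)\equiv1\otimes a$ modulo $\hbar$ in $U\otimes U'$. Since $U'$
is commutative modulo $\hbar$, we also have $[U',x]\subset U'$ for admissible
$x$.

\subsection{The Harish-Chandra map}

Fix QUE algebras $U_0\subset U_\pm\subset U$ and Hopf algebra retractions
$\pi_\pm:U_\pm\to U_0$, quantizing $\l\subset\p_\pm\subset\g$ and
$\p_\pm\to\l$. Such data exist by the functoriality of quantization
\cite{EK}, and we allow any choice of them. Set
$$
N_\pm=\{x\in U_\pm\mid(\pi_\pm\otimes\id)\Delta(x)=1\otimes x\}.
$$
This is a closed subalgebra, on which $\pi_\pm=\eps$. Coassociativity gives
$\Delta(N_\pm)\subset N_\pm\otimes U_\pm$. The map
$\pr_\pm(x)=\sum S(\pi_\pm(x^{(1)}))x^{(2)}$ is a projection of $U_\pm$ onto
$N_\pm$ (cf.\ \cite{R}), and it preserves $U'_\pm$. Modulo $\hbar$, it is the
map $bu\mapsto\eps(b)u$, where $b\in U(\l)$ and $u\in U(\u_\pm)$. So $N_\pm$
is a flat deformation of $U(\u_\pm)$, and $\bar e_i,\bar f_j$ have admissible
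lifts $e_i\in N_+$, $f_j\in N_-$. Put
$$
\eta_i=\hbar e_i,\qquad \xi_j=\hbar f_j .
$$
For $m\in\ZZ_{\geq0}^d$, write $|m|=\sum m_i$, and let $e^m,f^m,\eta^m,\xi^m$
be the ordered monomials. The $e^m$ and the $f^n$ are topological bases of
$N_+$ and $N_-$, and multiplication identifies $N_+\otimes U_0\otimes N_-$
with $U$. The algebras $U'$ and $U'_-$ consist of the series
\begin{equation} \label{PBW}
\sum_{m,n}\eta^mb_{mn}\xi^n\qquad\text{and}\qquad\sum_nb_n\xi^n,
\end{equation}
respectively, with arbitrary coefficients in $U'_0$.

Let $H=\eps\otimes\id\otimes\eps:U\to U_0$ be the Harish-Chandra map. Then
$H(x_+x_-)=\pi_+(x_+)\pi_-(x_-)$ for $x_\pm\in U_\pm$. We will mostly use
$\theta:=S^{-1}\circ H$, which therefore satisfies
\begin{equation} \label{theta}
\theta(x_+zx_-)=\theta(x_-)\theta(z)\theta(x_+)\quad(x_\pm\in U_\pm,\ z\in U),
\qquad\theta(e_i)=\theta(f_j)=0 .
\end{equation}
By (\ref{PBW}), $\theta(U')\subset U'_0$. The reductions of $\eta_i,\xi_j$
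vanish on $L^*$, because $\pi_+(\eta_i)=\pi_-(\xi_j)=0$. So the reduction of
$\theta:U'\to U_0'$ is the algebra morphism taking a function $\phi$ on $G^*$
to the function $x\mapsto\phi(x^{-1})$ on $L^*$.

\subsection{The base algebra}

Let $\wt P\in U'_0$ lift $P$. Since $\operatorname{ad}\wt P$ is nilpotent on
$U'_0/\hbar^n$, its powers form an Ore set there. The base algebra of the
twist is
$$
\cO=\varprojlim\,(U'_0/\hbar^n)[\wt P^{-1}],
$$
a flat deformation of $\CC[[L^*]][1/P]$. A morphism from $U'_0$ to an
$\hbar$-adically complete algebra extends uniquely to $\cO$ if the image of
$\wt P$ is invertible modulo $\hbar$. In particular, the coproduct extends to
a coaction $\Delta:\cO\to U_0\otimes\cO$, with $\Delta(a)\equiv1\otimes a$
modulo $\hbar$.

We write $a^{[i,j]}$ for the iterated coproduct (or coaction) of $a$, placed
in the tensor factors $i,\ldots,j$. As usual,
$J^{12,3,4}=(\Delta\otimes\id\otimes\id)(J)$, and so on.

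\section{Quantization of $\sigma_\l^\g$} \label{sect:2}

We first invert the Shapovalov matrix and define the twist. We then describe
its effect on left ideals, and deduce the twist equation.

\subsection{The Shapovalov matrix}

Let $R$ be a topologically free $\CC[[\hbar]]$-algebra. Denote by $\cM(R)$
the set of matrices $(M_{mn})_{m,n\in\ZZ_{\geq0}^d}$ over $R$ such that
$\hbar^{|n|-|m|}$ divides $M_{mn}$ whenever $|n|>|m|$. Each row tends to
zero, so products converge and $\cM(R)$ is a ring. The $k$th \emph{diagonal
block} of $M$ is the finite matrix $(M_{mn})_{|m|=|n|=k}$.

\begin{lemma} \label{lemma:inv}
If the diagonal blocks of $M\in\cM(R)$ are invertible modulo $\hbar$, then $M$
is invertible in $\cM(R)$. Modulo $\hbar$, the diagonal blocks of $M^{-1}$ are
the inverses of those of $M$.
\end{lemma}

\begin{proof}
The block diagonal part $D$ of $M$ is invertible. Write $M=D(1-Q)$, so that
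$Q$ has zero diagonal blocks. A term of $(Q^k)_{mn}$ corresponds to a path of
$k$ steps from $m$ to $n$, each of which changes $|\cdot|$. If the total
increase is $a$ and the total decrease is $b$, then $a+b\geq k$ and
$a-b=|n|-|m|$. The term is divisible by $\hbar^a$, and $2a\geq k+|n|-|m|$. So
$\sum_{k\geq 0}Q^k$ converges entrywise to an inverse of $1-Q$, whose diagonal
blocks are $1$ modulo $\hbar$.
\end{proof}

Define the \emph{Shapovalov matrix} by $\Omega_{mn}=\theta(\xi^ne^m)$.

\begin{proposition} \label{prop:Omega}
$\Omega$ belongs to $\cM(U'_0)$. Modulo $\hbar$, its $k$th diagonal block is
the matrix of the pairing between $S^k(\u_+)$ and $S^k(\u_-)$ induced by
$\omega$. Hence $\Omega$ has an inverse $\Lambda\in\cM(\cO)$.
\end{proposition}

\begin{proof}
The derivation $\partial_i=[-,e_i]$ preserves $U'$. As $\theta(e_iU)=0$, we
have
\begin{equation} \label{leibniz}
\theta(ze_{i_1}\cdots e_{i_k})=\theta(\partial_{i_k}\cdots\partial_{i_1}z)
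\in U'_0\qquad(z\in U').
\end{equation}
Thus $\Omega_{mn}\in U'_0$. Symmetrically, $\theta(Uf_j)=0$ gives
$\theta(f^n\eta^m)\in U'_0$. Since
$\Omega_{mn}=\hbar^{|n|-|m|}\theta(f^n\eta^m)$, we get $\Omega\in\cM(U'_0)$.

Take $z=\xi_{j_1}\cdots\xi_{j_k}$ in (\ref{leibniz}) and expand by the Leibniz
rule. Modulo $\hbar$, the map $\theta$ is multiplicative on $U'$ and kills
the $\xi_j$. So a term survives only if each factor of $z$ is differentiated
exactly once, and we obtain the permanent of the matrix
$\theta(\partial_{i_a}\xi_{j_b})$.

It remains to see that $\theta(\partial_i\xi_j)$ reduces to $\omega_{ij}$. Its
reduction is the function
$x\mapsto\{\xi_j,\eta_i\}(x^{-1})=\{S\eta_i,S\xi_j\}(x)$ on $L^*$. By the
definition of $N_\pm$, the functions $\eta_i,\xi_j$ are invariant under left
translation by $L^*$, so $S\eta_i,S\xi_j$ are invariant under right
translation. Their differentials at $x\in L^*$, translated to the identity on
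the right, are therefore $-\bar e_i,-\bar f_j$. So their bracket at $x$ is
$\omega_{ij}(x)$. Symmetric powers of a perfect pairing are perfect in
characteristic zero, so Lemma \ref{lemma:inv} applies over $\cO$.
\end{proof}

\subsection{The dynamical twist}

Set
\begin{equation} \label{def:J}
J=\sum_{m,n}e^m\otimes\big(S^{-1}(\xi^n)\otimes1\big)\Delta(\Lambda_{nm})
\ \in\ N_+\otimes U_-\otimes\cO .
\end{equation}
The term indexed by $(m,n)$ is divisible by $\hbar^{\max(|m|,|n|)}$, so the
sum converges. We have $\Omega_{m0}=\Omega_{0m}=\delta_{m0}$, and hence the
same holds for $\Lambda$. With Lemma \ref{lemma:inv} and Proposition
\ref{prop:Omega}, this gives
\begin{equation} \label{first:order}
(\eps\otimes\id\otimes\id)(J)=(\id\otimes\eps\otimes\id)(J)=1,\qquad
J=1-\hbar\wt\sigma+O(\hbar^2).
\end{equation}

\begin{theorem} \label{thm:main}
The element $\Psi=J^{-1}\in N_+\otimes U_-\otimes\cO$ is a quantization of
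$\sigma_\l^\g$. That is:
\begin{enumerate}
\item[(a)] $\Psi=1+\hbar\wt\sigma+O(\hbar^2)$;
\item[(b)] $\Psi$ commutes with $b^{[1,3]}$ for all $b\in U'_0$;
\item[(c)] $\Psi^{1,2,34}\Psi^{12,3,4}=\Psi^{2,3,4}\Psi^{1,23,4}$.
\end{enumerate}
\end{theorem}

Part (b) expresses invariance under $U_0$, since the admissible elements
generate $U_0$ topologically. Part (a) follows from (\ref{first:order}). We
prove (b) and (c) in Section \ref{sect:proof}.

\subsection{Left ideals}

Let $K=N_+\otimes U'_-$, with its own $\hbar$-adic topology, embedded in $U$ by
multiplication. It contains $U'$, by (\ref{PBW}). It is stable under left
multiplication by $N_+$ and right multiplication by $U'_-$. It is also stable
under right multiplication by $e_i$, because $ye_i=e_iy+\partial_iy\in K$ for
$y\in U'_-$. So $K$ is an algebra. Moreover $\Delta(K)\subset K\otimes U$,
since this holds for $N_+$ and $U'_-$, and $\theta(K)=U'_0$.

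For $\nu=3,4$, set $X_\nu=U^{\otimes(\nu-2)}\otimes\cO$ and
$K_\nu=K\otimes X_\nu$. We view $K$ as the first tensor factor of $K_\nu$, and
$X_\nu$ as the factors $2,\ldots,\nu$. For $1\leq k<\nu$, let
$I_k\subset K_\nu$ be the closed left ideal generated by the elements
$$
y^{[1,k]}-\theta(y)^{[k+1,\nu]},\qquad y\in U'_- .
$$
Define a left $X_\nu$-linear map
$$
\langle-\rangle:K_\nu\to X_\nu,\qquad
\langle z\otimes x\rangle=x\,\theta(z)^{[2,\nu]} .
$$
On $N_+\otimes X_\nu$, it coincides with $\eps\otimes\id$. By (\ref{theta}),
\begin{equation} \label{bracket}
\langle I_1\rangle=0,\qquad
\langle bZ\rangle=\langle Z\rangle\,\theta(b)^{[2,\nu]}
\quad(b\in U'_0,\ Z\in K_\nu).
\end{equation}

\begin{lemma} \label{lemma:nondeg}
Let $Z\in K_\nu$ satisfy $\langle\xi^nZ\rangle=0$ for all $n$. Then $Z\in I_1$.
If moreover $Z\in N_+\otimes X_\nu$, then $Z=0$.
\end{lemma}

\begin{proof}
Modulo $I_1$, we have $e^my\otimes x\equiv e^m\otimes x\,\theta(y)^{[2,\nu]}$
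for $y\in U'_-$. So it suffices to prove the second claim. Write
$Z=\sum_me^m\otimes x_m$, where $x_m\to0$. The hypothesis says that
$\sum_mx_m\Omega_{mn}^{[2,\nu]}=0$ for all $n$. Multiplying on the right by the
matrix $\Lambda^{[2,\nu]}$, we get $x_m=0$.
\end{proof}

Define an algebra antihomomorphism $\rho:U'_-\to X_3$ by
$$
\rho(y)=(\id\otimes\pi_-)\Delta(S^{-1}y)
=\sum S^{-1}(y^{(2)})\otimes\theta(y^{(1)}).
$$
Then $\rho(b)=\theta(b)^{[2,3]}$ for $b\in U'_0$, and
$\rho(\xi^n)=S^{-1}(\xi^n)\otimes1$ because $\xi^n\in N_-$.

The ideal $I_2\subset K_3$ is also generated by the elements $g'(y)=y-\rho(y)$.
Indeed, let $g(y)=\Delta(y)\otimes1-1\otimes1\otimes\theta(y)$ be its original
generators. The antipode axioms give
$$
g'(y)=\sum\big(1\otimes S^{-1}(y^{(2)})\otimes1\big)g(y^{(1)}),\qquad
g(y)=\sum(1\otimes y^{(2)}\otimes1)g'(y^{(1)}),
$$
and these sums converge in $K_3$ since $\Delta(y)\in U'_-\otimes U_-$.

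\begin{proposition} \label{prop:ideals}
We have $\langle yJ\rangle=\rho(y)$ for all $y\in U'_-$, and $I_2J\subset I_1$.
\end{proposition}

\begin{proof}
The identity $\Lambda\Omega=1$ and (\ref{def:J}) give
$\langle\xi^nJ\rangle=\rho(\xi^n)$. If $y=\sum_nb_n\xi^n$ as in (\ref{PBW}),
then by (\ref{bracket})
$$
\langle yJ\rangle=\sum_n\langle\xi^nJ\rangle\rho(b_n)
=\sum_n\rho(\xi^n)\rho(b_n)=\rho(y).
$$
Termwise summation is allowed because $\rho(\xi^n)$, and $\Omega_{mn}$ for
fixed $m$, tend to zero as $|n|\to\infty$. It follows that
$$
\langle\xi^n(y-\rho(y))J\rangle=\rho(\xi^ny)-\rho(y)\rho(\xi^n)=0
$$
for all $n$. So $(y-\rho(y))J\in I_1$ by Lemma \ref{lemma:nondeg}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}} \label{sect:proof}

Apply $\Delta$ to the inclusion $I_2J\subset I_1$, once in the first tensor
factor and once in the last. In $K_4$, we obtain
$$
I_3J^{12,3,4}\subset I_2,\qquad I_2J^{1,2,34}\subset I_1 .
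$$
So $Z:=J^{12,3,4}J^{1,2,34}$ satisfies $I_3Z\subset I_1$. This element belongs
to $N_+\otimes X_4$, and $\langle Z\rangle=J^{2,3,4}$ by (\ref{first:order}).

Applying $\Delta$ in the second factor to $y-\rho(y)\in I_2$ gives
$y-\rho(y)^{23,4}\in I_3$. Therefore $\langle(y-\rho(y)^{23,4})Z\rangle=0$,
that is,
\begin{equation} \label{key}
\langle yZ\rangle=\rho(y)^{23,4}J^{2,3,4}\qquad(y\in U'_-).
\end{equation}

For $y=b\in U'_0$, by (\ref{bracket}), this reads
$J^{2,3,4}\theta(b)^{[2,4]}=\theta(b)^{[2,4]}J^{2,3,4}$. This proves (b).

By (b), the map $\langle-\rangle$ commutes with right multiplication by
$J^{2,3,4}$. So Proposition \ref{prop:ideals} gives
$$
\langle yJ^{1,23,4}J^{2,3,4}\rangle=\langle yJ^{1,23,4}\rangle J^{2,3,4}
=\rho(y)^{23,4}J^{2,3,4}.
$$
Comparing with (\ref{key}) and using Lemma \ref{lemma:nondeg}, we get
\begin{equation} \label{twist:J}
J^{12,3,4}J^{1,2,34}=J^{1,23,4}J^{2,3,4}.
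\end{equation}
Taking inverses gives (c). \hfill\qed

\subsection{Relation with \cite{EEM}}

The map $S^{-1}$ takes $N_\pm$ onto the left coideals $U_\hbar(\u_\pm)$ of
\cite{EEM}. The map $H^-=S^{-1}HS$ is the Harish-Chandra map of the
polarization in which $\u_+$ and $\u_-$ are exchanged, and
$\Omega_{mn}=H^-(S^{-1}(e^m)S^{-1}(\xi^n))$. Set
$$
\Upsilon=\sum_iA_i\otimes B_i\otimes L_i
:=\sum_{m,n}S^{-1}(\xi^n)\otimes S^{-1}(e^m)\otimes\Lambda_{nm}.
$$
The identity $\Omega\Lambda\Omega=\Omega$ says that
$\sum_iH^-(x_+A_i)L_iH^-(B_ix_-)=H^-(x_+x_-)$ for $x_\pm$ in the monomial bases
of $U_\hbar(\u_\pm)$. This is the equation of \cite{EEM}, Theorem 3.12, for the
exchanged polarization; the exchange is harmless, as the hypotheses are
symmetric. Since $\Omega$ is invertible, $\Upsilon$ is its only solution in
$U_\hbar(\u_-)\otimes U_\hbar(\u_+)\otimes\cO$. The terms with
$\max(|m|,|n|)=k$ add up to $\hbar^k$ times an element with symbol
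$(\wt\sigma^{2,1})^k/k!$. Finally, $\Lambda_{nm}$ and
$\hbar^{|n|-|m|}\Lambda_{nm}$ both lie in $\cO$, so either of the first two
factors of $\Upsilon$ may be written using monomials in $U'$.

In these terms, $J=\sum_iS(B_i)\otimes A_iL_i^{(1)}\otimes L_i^{(2)}$. This is
the construction of \cite{EEM}, Section 3.6, up to the placement of antipodes
and the sign of the first order term of $\Upsilon$. We have chosen these so
that (c) holds as written. For instance, a right coideal is needed in the first
factor. Indeed, suppose $\Psi\in U_+\otimes U\otimes\cO$ satisfies
$(\pi_+\otimes\id\otimes\id)(\Psi)=1$. Applying $\pi_+$ to the first factor of
(c) then gives $\Psi\in N_+\otimes U\otimes\cO$.

\section{Quantization of Poisson homogeneous spaces $G/L$} \label{sect:3}

We now take $\g$ semisimple and $\l$ a Levi subalgebra. We obtain an
associative product on $G/L$ depending on a formal character of $\l$, and then
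show that it can be evaluated at every regular character.

\subsection{The Poisson structures}

Let $\h\subset\l$ be a Cartan subalgebra of $\g$ and let $\alpha_s$ be the
simple roots. Let $\Gamma$ index the simple roots of $\l$, and let $\Phi$ be
the set of positive roots which are not roots of $\l$. Choose root vectors
$\bar e_\alpha,\bar f_\alpha$ which are dual for the Killing form, and set
$h_\alpha=[\bar e_\alpha,\bar f_\alpha]$. The standard cobracket is
$\delta(a)=[\Delta(a),r_0]$, where
$r_0=\frac12\sum_{\alpha>0}\bar e_\alpha\wedge\bar f_\alpha$. It is polarized by
the spans $\u_+,\u_-$ of the $\bar e_\alpha$, resp.\ $\bar f_\alpha$, for
$\alpha\in\Phi$.

Let $\z^*\subset\h^*$ be the space of characters of $\l$. For $\lambda\in\z^*$,
the operator $T$ of (\ref{omega}) multiplies $\bar e_\alpha$ and
$\bar f_\alpha$ by $-(\lambda,\alpha)/2$. Hence
$$
P(e^\lambda)=\prod_{\alpha\in\Phi}(1-e^{-(\lambda,\alpha)}),\qquad
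\sigma_\l^\g(e^\lambda)=\sum_{\alpha\in\Phi}
\frac{\bar e_\alpha\wedge\bar f_\alpha}{1-e^{-(\lambda,\alpha)}} .
$$
Call $\lambda\in\z^*$ \emph{regular} if the product on the left is nonzero. For
such $\lambda$, define a bracket on $\CC[[G/L]]=(U(\g)/U(\g)\l)^*$ by
$$
\{\phi,\psi\}_\lambda(u)=(\phi\otimes\psi)
\big([\Delta(u),r_0]-\Delta(u)\sigma_\l^\g(e^\lambda)\big),\qquad u\in U(\g).
$$
These are the brackets of \cite{EEM}, Section 4.3. They form the Zariski open
subset $\mathcal P_0$ of the variety of Poisson homogeneous structures on $G/L$
described in \cite{DGS}.

\subsection{The star-products}

Let $U$ be the Drinfeld-Jimbo algebra, with generators $\h,E_s,F_s$ normalized
so that, with $k_s=e^{\hbar h_{\alpha_s}/2}$,
\begin{gather*}
[E_s,F_t]=\delta_{st}(k_s-k_s^{-1})/\hbar,\\
\Delta(E_s)=E_s\otimes k_s+1\otimes E_s,\qquad
\Delta(F_s)=F_s\otimes1+k_s^{-1}\otimes F_s .
\end{gather*}
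The subalgebra $U_0$ is generated by $\h$ and the $E_s,F_s$ with $s\in\Gamma$.
The subalgebra $U_+$ (resp.\ $U_-$) is obtained by adjoining the remaining
$E_s$ (resp.\ $F_s$), which $\pi_\pm$ sends to zero.

Let $C$ be the quotient of $U$ by the closed left ideal generated by
$U_0\cap\operatorname{Ker}\eps$. It is a flat deformation of $U(\g)/U(\g)\l$,
so its dual $C^*$ is a flat deformation of the space $\CC[[G/L]]$. We write
$\bar u$ for the class of $u\in U$.

\begin{theorem} \label{thm:GL}
For every regular $\lambda\in\z^*$, the image of $J$ in $C\otimes C$ has a well
defined value $w_\lambda$ at $e^\lambda$. The formula
$$
(\phi*\psi)(\bar u)=(\phi\otimes\psi)(\Delta(u)w_\lambda)
$$
defines a $U$-equivariant, associative, unital product on $C^*$, which
quantizes $\{-,-\}_\lambda$.
\end{theorem}

\begin{proof}
\emph{Step 1: a formal character.} There is a Hopf algebra morphism
$U_0\to U(\l/[\l,\l])[[\hbar]]$ killing $E_s,F_s,h_{\alpha_s}$ for
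$s\in\Gamma$. It restricts to a morphism $\chi:U'_0\to\CC[[\z^*]][[\hbar]]$,
with $\chi(\hbar h)=\lambda(h)$ for $h\in\h$, which deforms the restriction of
functions to $\exp(\z^*)$. So $\chi$ extends to
$$
\chi:\cO\to R:=\CC[[\z^*]][1/P][[\hbar]].
$$
The algebra $U^{\otimes k}\otimes\cO$ acts on $C^{\otimes k}\otimes R$. Let
$v_k=\bar1^{\otimes k}\otimes1$. Since $\Delta(\cO)\subset U_0\otimes\cO$, we
have $a^{[1,k+1]}v_k=\chi(a)v_k$ for $a\in\cO$. Therefore
\begin{equation} \label{def:w}
w:=Jv_2=\sum_{m,n}\overline{e^m}\otimes\overline{S^{-1}(\xi^n)}
\otimes\chi(\Lambda_{nm}).
\end{equation}

By Theorem \ref{thm:main}(b), $b^{[1,3]}w=\chi(b)w$ for $b\in U'_0$. Take
$b=\hbar a$, where $a$ is one of the above generators of $U_0$. Then $b\in U'_0$
and $(\id\otimes\chi)\Delta(b)=b\otimes1+1\otimes\chi(b)$, because $\chi(k_s)=1$
for $s\in\Gamma$. Hence $\Delta(a)w=0$. So
$$
\Delta_w:C\to C\otimes C\otimes R,\qquad\bar u\mapsto\Delta(u)w,
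$$
is well defined and $U$-linear. Now apply (\ref{twist:J}) to $v_3$. As
$J^{1,2,34}v_3=w\otimes\bar1$ and $J^{2,3,4}v_3=\bar1\otimes w$, we get
$(\Delta_w\otimes\id)(w)=(\id\otimes\Delta_w)(w)$. Since $\bar1$ generates $C$,
the map $\Delta_w$ is coassociative over $R$. It has counit $\eps$, by
(\ref{first:order}).

\emph{Step 2: algebraicity.} Let
$R_0=\CC[e^{\pm(\lambda,\alpha_s)/2}][1/P][[\hbar]]\subset R$. We claim that
$w\in C\otimes C\otimes R_0$.

The conditions defining $N_\pm$ and admissibility are homogeneous, so we may
choose $e_i,f_j$ to be weight vectors. Let $\cU\subset U$ be the
$\CC[[\hbar]]$-subalgebra generated, without completion, by the
$E_s,F_s,k_s^{\pm1}$. Each weight space of $N_+$ has finite rank. Modulo
$\hbar$, it is spanned by elements $\pr_+(a)\in\cU$, where $a$ is a word in the
$E_s$. By Nakayama's lemma, it is contained in $\cU$. So $e_i\in\cU$, and
similarly $f_j\in\cU$.

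By the defining relations, $\xi^ne^m$ is then a finite $\CC((\hbar))$-linear
combination of products $a_+ka_-$, where $a_+$, $k$, $a_-$ are words in the
$E_s$, the $k_s^{\pm1}$ and the $F_s$ respectively. By (\ref{theta}), $\chi\theta$
takes such a product to $\chi(k^{-1})$ if $a_+$ and $a_-$ are empty, and to zero
otherwise. Hence $\chi(\Omega_{mn})$ is a Laurent polynomial in the
$\chi(k_s)=e^{(\lambda,\alpha_s)/2}$. It has no pole in $\hbar$, so
$\chi(\Omega)\in\cM(R_0)$.

By Proposition \ref{prop:Omega}, the diagonal blocks of $\chi(\Omega)$ are
invertible modulo $\hbar$ over $R_0$. By Lemma \ref{lemma:inv}, its inverse
$\chi(\Lambda)$ belongs to $\cM(R_0)$. The claim now follows from (\ref{def:w}).

\emph{Step 3: evaluation.} The identities of Step 1 hold over $R_0$, since $R_0$
embeds in $R$. Evaluation at a regular $\lambda$ is a morphism
$R_0\to\CC[[\hbar]]$; let $w_\lambda$ be the image of $w$. Then
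$\bar u\mapsto\Delta(u)w_\lambda$ is a $U$-linear, coassociative, counital
coproduct on $C$, and $*$ is its dual. By (\ref{first:order}), $w_\lambda$ is the
class of $1-\hbar\wt\sigma(e^\lambda)+O(\hbar^2)$. So $*$ deforms the product of
$\CC[[G/L]]$, and $\hbar^{-1}(\phi*\psi-\psi*\phi)$ reduces to
$\{\phi,\psi\}_\lambda$.
\end{proof}

The same evaluation applies to any $\lambda\in\z^*[[\hbar]]$ whose constant term
is regular.

\end{document}
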